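# A short proof of the continuity of the Oseledets decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duarte and Klein proved that uniform large deviation estimates give a modulus of continuity for the Oseledets filtration and decomposition as functions of the cocycle. We prove this from two identities for products of four rank-one matrices and one induction over powers of two. Continuity of the Lyapunov exponents is not used as an input. The proof also removes one hypothesis and improves the modulus.

## 1. Introduction

### Setting

Let $T$ be an invertible ergodic measure-preserving transformation of a probability space $(X,\mu)$. A *cocycle* is an essentially bounded measurable map $B:X\to\mathrm{Mat}(m,\mathbb R)$. Its values may be singular. We use the Euclidean operator norm and write
$$B^{(n)}(x)=B(T^{n-1}x)\cdots B(x),\qquad u_n^B=\tfrac1n\log\|B^{(n)}\|.$$

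We quote only the two classical theorems that define the objects under study.

* **Furstenberg–Kesten** [FK]. Let $s_1\ge\dots\ge s_m$ denote singular values. Then $\frac1n\log s_i(B^{(n)}(x))$ converges a.e. to a constant $L_i(B)\in[-\infty,\infty)$.
* **Oseledets** ([O]; see [FLQ] for singular matrices). There is a measurable splitting $\mathbb R^m=\bigoplus_\lambda E_\lambda(x)$, indexed by the distinct values of the $L_i(B)$, with dimensions equal to their multiplicities. For a.e. $x$, we have $B(x)E_\lambda(x)\subset E_\lambda(Tx)$, and $\frac1n\log\|B^{(n)}(x)v\|\to\lambda$ for every nonzero $v\in E_\lambda(x)$.

We say that $B$ has a *gap at $k$* if $L_k(B)>L_{k+1}(B)$. In that case $P_k(B)(x)$ denotes the projection onto $\bigoplus_{\lambda\ge L_k(B)}E_\lambda(x)$ along the sum of the other spaces. It has rank $k$ and need not be orthogonal. Put $P_0=0$ and $P_m=I$.

For each $m$, let $(\mathcal C_m,\operatorname{dist})$ be a metric space of $m\times m$ cocycles with $\operatorname{dist}(A,B)\ge\|A-B\|_\infty$. Assume that $\wedge^k$ maps $\mathcal C_m$ continuously into $\mathcal C_{\binom mk}$. Let $\mathcal I$ be a family of nonincreasing *rates* $\iota:(0,\infty)\to(0,\infty)$, closed under addition, such that
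$$\Sigma_\iota(t):=\sum_{j\ge0}\iota(2^jt)<\infty .$$
Each $\Sigma_\iota$ is then nonincreasing and tends to $0$. We make two large deviation hypotheses.

**(B) Base.** For every $A\in\mathcal C_m$, every set $F=\{\|A^{(N)}\|\ge s\}$ with $N\ge1$ and $s>0$, and every $\theta>0$, there is $\iota\in\mathcal I$ such that for all large $n$,
$$\mu\Big\{\frac1n\sum_{j=0}^{n-1}1_F\circ T^j>\mu(F)+\theta\Big\}\le\iota(n).$$

**(F) Fiber.** For every $A\in\mathcal C_m$ with a gap at $1$ and every $\epsilon>0$, there are a neighborhood $U$ of $A$, a rate $\iota\in\mathcal I$, an integer $n_*$ and real numbers $z_n(B)$ such that
$$\mu\{|u_n^B-z_n(B)|>\epsilon\}\le\iota(n)\qquad(B\in U,\ n\ge n_*).$$

The assumptions of Duarte and Klein [DK1, §3.1] imply these. Their assumption (1) supplies an observable $\xi\ge1_F$ with $\int\xi\,d\mu\le\mu(F)+\theta/2$. Their assumption (2) is a large deviation estimate for the Birkhoff averages of $\xi$, which gives (B). Their assumption (4) is (F) with $z_n(B)=\int u_n^B\,d\mu$. Their rates form a convex cone [DK2, §1.2] and satisfy $e^{-c_0t}<\iota(t)<t^{-10}$ for large $t$. We do not need their assumption (3), a locally uniform $L^p$ bound on the functions $u_n^B$.

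### Results

**Theorem.** *Assume (B) and (F), and let $A\in\mathcal C_m$ have a gap at $k$. There are a neighborhood $U$ of $A$, a rate $\iota\in\mathcal I$ and constants $C,c,\alpha,h_0>0$ with the following properties. Every $B\in U$ has a gap at $k$. If $B_1,B_2\in U$, $0<h\le h_0$ and $\|B_1-B_2\|_\infty\le h$, then*
$$\mu\{\|P_k(B_1)-P_k(B_2)\|>Ch^\alpha\}\le C\,\Sigma_\iota\big(c\log\tfrac1h\big),\tag{1}$$
$$\Big|\sum_{i=1}^k\big(L_i(B_1)-L_i(B_2)\big)\Big|\le Ch^\alpha+C\,\Sigma_\iota\big(c\log\tfrac1h\big).\tag{2}$$

To express this in terms of subspaces, suppose $B$ has gaps at $\tau_1<\dots<\tau_r$, and possibly elsewhere. Put $\tau_0=0$ and $\tau_{r+1}=m$. The $\tau$-restricted Oseledets decomposition, Oseledets filtration and most expanding flag are
$$E^\tau=\big(\operatorname{ran}(P_{\tau_j}-P_{\tau_{j-1}})\big)_{j=1}^{r+1},\qquad F^\tau=\big(\operatorname{ran}(I-P_{\tau_j})\big)_{j=1}^r,\qquad W^\tau=\big(\operatorname{ran}P_{\tau_j}^*\big)_{j=1}^r.\tag{3}$$
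The space $\operatorname{ran}P_k^*=(\ker P_k)^\perp$ is indeed the limit of the span of the first $k$ right singular vectors of $B^{(n)}$. To see this, note that the component of $w\in\ker P_k$ in that span has norm at most $\|B^{(n)}w\|/s_k(B^{(n)})\to0$.

Let $d$ be the sine of the largest principal angle between two subspaces, or any bi-Lipschitz equivalent metric, such as the Plücker metric of [DK1]. For tuples of subspaces, take the maximum over the components.

**Corollary.** *Assume (B) and (F). Assume also that each rate satisfies $e^{-c_0t}\le\iota(t)\le t^{-c_1}$ for large $t$, for some $c_0,c_1>0$. Let $A\in\mathcal C_m$ have gaps at $\tau_1,\dots,\tau_r$, and let $0<\sigma<1$. Then these gaps persist in a neighborhood $U$ of $A$, and there are $\iota\in\mathcal I$ and $c,\alpha>0$ such that*
$$\mu\{d(V(B_1),V(B_2))>h^\alpha\}<\omega(h),\qquad\int d(V(B_1),V(B_2))\,d\mu<\omega(h)$$
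*for $V\in\{E^\tau,F^\tau,W^\tau\}$ and all distinct $B_1,B_2\in U$. Here $h=\operatorname{dist}(B_1,B_2)$ and $\omega(h)=\iota(c\log\frac1h)^\sigma$.*

*In particular, the Oseledets filtration and decomposition are continuous everywhere on $\mathcal C_m$ in the topologies of [DK1].*

The case $\sigma=\frac12$ gives the full continuity theorem of Duarte and Klein [DK1, Theorems 1.1, 3.1, 3.2 and 3.3].

### Previous work

The proof in [DK1], published in [DK4, Chapter 4], is the only one I know of the quantitative theorem. It rests on two companion papers. One [DK3] extends the avalanche principle of Goldstein and Schlag [GS] to long products of singular matrices and develops estimates on Grassmannians. The other [DK2] proves continuity of the exponents by a multiscale induction. Then [DK1] runs a second multiscale argument for singular directions and controls intersections of flags by transversality estimates.

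There are other treatments of the avalanche principle [S, HLS, OR], but that is only one ingredient of this argument. Backes and Poletti [BP] showed, for continuous cocycles over a compact base, that continuity of the exponents is equivalent to continuity in measure of the Oseledets spaces. Their result gives no modulus.

### What is new

The proof has three simplifications.

1. We double the scale at each step, so the induction only multiplies four blocks. The estimates needed are perturbations of two exact identities.
2. We approximate the Oseledets projection itself by an explicit rational function of two blocks. One induction then controls both the exponent and the projection.
3. We recover $P_k$ from $\wedge^kP_k$ by an affine formula. With (3), this removes the need for adjoint cocycles, intersections of flags and transversality estimates.

The statement is also stronger. There is no $L^p$ hypothesis, and rates as slow as $(\log t)^{-2}$ are allowed in the Theorem. The bound $\iota^{1/2}$ is replaced by $\Sigma_\iota$, which is comparable to $\iota$ for power and exponential rates.

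Several ideas are borrowed. Estimate (5) below is the four-factor case of the avalanche principle, with crude constants. Approximation by dominant rank-one parts and the combination $2\ell_{2n}-\ell_n$ come from [GS, S]. So does the final balancing of a convergence rate against a finite-scale Lipschitz bound, which [DK1] also uses. Lemma 3 and its application to $\wedge^2A$ are due to Duarte and Klein [DK2]; we prove it by the standard averaging over block offsets. Identity (14) is an oblique version of the formula for the one-particle density matrix of a Slater determinant. All of these are proved here.

## 2. Four matrices

For $m\times m$ matrices $a,b$ with $ab\ne0$, define
$$Q(a,b)=\frac{bb^*a^*a}{\operatorname{tr}(bb^*a^*a)} .$$
The denominator equals $\operatorname{tr}((ab)^*ab)$, so it is at least $\|ab\|^2$. Put $Q(a,b)=0$ if $ab=0$. Let $\mathcal G(S)$ be the set of pairs with $\|a\|,\|b\|\le S$ and $\|ab\|\ge1/S$.

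**Lemma 1.** *If $S\ge8m$ and $(a,b),(a',b')\in\mathcal G(S)$, then*
$$\|Q(a,b)-Q(a',b')\|\le S^{12}t,\qquad\text{where } t=\max(\|a-a'\|,\|b-b'\|).$$

*Proof.* The numerators have norm at most $S^4$ and differ by at most $4S^3t$. The denominators are at least $S^{-2}$ and differ by at most $4mS^3t$. So the quotients differ by at most $4S^5t+4mS^{11}t\le S^{12}t$. ∎

**Lemma 2.** *Let $m\ge2$ and $R\ge16m$. Suppose $g_1,\dots,g_4$ satisfy*
$$R^{-1}\le\|g_i\|\le R,\quad\|{\wedge^2g_i}\|\le R^{-120}\quad(i\le4),\qquad\|g_ig_{i+1}\|\ge R^{-2}\quad(i\le3).$$
*Then, with $G=g_1g_2g_3g_4$,*
$$R^{-9}\le\|G\|\le R^4,\tag{4}$$
$$\Big|\log\|G\|+\log\|g_2\|+\log\|g_3\|-\sum_{i=1}^3\log\|g_ig_{i+1}\|\Big|\le R^{-1},\tag{5}$$
$$\|Q(g_1g_2,\,g_3g_4)-Q(g_2,g_3)\|\le R^{-1}.\tag{6}$$

*Proof.* Let $\hat g_i=\|g_i\|\,v_iw_i^*$, with $v_i,w_i$ unit vectors, be the leading term of a singular value decomposition of $g_i$. Then $\|g_i-\hat g_i\|=\|{\wedge^2g_i}\|/\|g_i\|\le R^{-119}$. Putting hats on all the factors therefore changes a product of at most four of the $g_i$ by at most $4R^3R^{-119}\le R^{-115}$. In particular $\|\hat g_i\hat g_{i+1}\|\ge R^{-2}/2$, so $c_i:=\langle w_i,v_{i+1}\rangle\ne0$.

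Let $\hat G=\hat g_1\hat g_2\hat g_3\hat g_4$. We have $\|\hat G\|=|c_1c_2c_3|\prod_i\|g_i\|$ and $\|\hat g_i\hat g_{i+1}\|=|c_i|\|g_i\|\|g_{i+1}\|$. This and the definition of $Q$ give the two identities
$$\|\hat G\|\,\|\hat g_2\|\,\|\hat g_3\|=\prod_{i=1}^3\|\hat g_i\hat g_{i+1}\|,\qquad Q(\hat g_1\hat g_2,\,\hat g_3\hat g_4)=\frac{v_3w_2^*}{c_2}=Q(\hat g_2,\hat g_3).$$
The first gives $\|\hat G\|\ge R^{-8}/8\ge2R^{-9}$, and (4) follows.

With hats, the left sides of (5) and (6) vanish. Every norm in (5) is at least $R^{-9}$, with or without hats. So removing the hats changes each of the six logarithms by at most $R^9R^{-115}$. By Lemma 1 with $S=R^9$, it changes each of the two terms in (6) by at most $R^{108}R^{-115}$. This proves (5) and (6). ∎

## 3. An upper bound

This is the only use of (B).

**Lemma 3.** *Let $A\in\mathcal C_m$ and let $\gamma>L_1(A)$ be real. There are $\iota\in\mathcal I$ and $n_*$ such that $\mu\{u_n^B>\gamma\}\le\iota(n)$ for all $n\ge n_*$ and all $B$ in a neighborhood of $A$.*

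*Proof.* Multiplying the cocycles by a positive constant does not change the family of sets in (B). So we may assume $L_1(A)<0<\gamma$. Put $M=\|A\|_\infty+2$ and $\theta=\gamma/(3\log M)$. Since $A^{(N)}\to0$ a.e., we can fix $N$ such that $F=\{\|A^{(N)}\|\ge\frac12\}$ has measure at most $\theta$. For $B$ near $A$ we have $\|B\|_\infty\le M$ and $\|B^{(N)}-A^{(N)}\|_\infty\le\frac12$. Hence
$$\log\|B^{(N)}\|\le(N\log M)\,1_F\quad\text{a.e.}$$

Let $n\ge N$ and $0\le r<N$, and cut the product $B^{(n)}$ at the times $j\equiv r\pmod N$. This leaves blocks of length $N$ and at most two shorter pieces, so
$$\log\|B^{(n)}\|\le N\log M\,\Big(2+\sum_{0\le j<n,\ j\equiv r}1_F\circ T^j\Big).$$
Averaging over $r$ gives
$$u_n^B\le\log M\,\Big(\frac{2N}n+\frac1n\sum_{j=0}^{n-1}1_F\circ T^j\Big).$$
The right side does not depend on $B$. By (B), for large $n$ it is at most $3\theta\log M=\gamma$ outside a set of measure at most $\iota(n)$. ∎

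## 4. Proof of the Theorem for $k=1$

### Preparation

Fix $0<\epsilon\le\frac19$ with $480\epsilon<L_1(A)-L_2(A)$. Apply (F) to $A$. Apply Lemma 3 to $\wedge^2A$ with $\gamma=2L_1(A)-480\epsilon$, which exceeds $L_1(\wedge^2A)=L_1(A)+L_2(A)$. Let $\iota$ be the sum of the two rates, and write $\Sigma=\Sigma_\iota$.

Now multiply all cocycles by $e^{-L_1(A)}$. This changes neither the projections nor differences of exponents. We then have $L_1(A)=0$ and, for $B$ in a ball $U$ about $A$ and $n\ge n_*$,
$$\mu\{|u_n^B-z_n(B)|>\epsilon\}\le\iota(n),\qquad\mu\{\|{\wedge^2B^{(n)}}\|>R_n^{-120}\}\le\iota(n),\qquad R_n:=e^{4\epsilon n}.\tag{7}$$

We work with truncated means, which is why no $L^p$ bound is needed. Let $\chi(t)=\max(-1,\min(t,1))$, and define
$$\ell_n(B)=\int\chi(u_n^B)\,d\mu,\qquad D_n=2\ell_{2n}-\ell_n,\qquad Q_n(B)(x)=Q\big(B^{(n)}(x),\,B^{(n)}(T^{-n}x)\big).$$
By bounded convergence, $\ell_n(B)\to\chi(L_1(B))$.

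Let $M\ge1$ bound both the rescaling factor and the norms of the rescaled cocycles in $U$. If $\|B_1-B_2\|_\infty\le h$ before rescaling, then for all $n\ge1$,
$$\|B_1^{(n)}-B_2^{(n)}\|_\infty\le nM^nh,\qquad|\ell_n(B_1)-\ell_n(B_2)|\le(eM)^nh.\tag{8}$$
The first bound follows by telescoping. The second holds because $s\mapsto\chi(\frac1n\log s)$ is $(e^n/n)$-Lipschitz on $[0,\infty)$.

Put $\rho(n)=2/R_n+66\,\Sigma(n)$. Choose a power of two $n_0\ge n_*$ so large that $R_{n_0}\ge16m$, that $\rho(n_0)\le\epsilon/2$, and that
$$|\ell_{n_0}(B)|<\epsilon/6,\qquad|\ell_{2n_0}(B)|<\epsilon/6\tag{9}$$
holds for $B=A$. By (8), we can shrink $U$ so that (9) holds for all $B\in U$.

From now on, $n$ ranges over the powers of two with $n\ge n_0$. Note that $\sum_{j\ge0}1/R_{2^jn}\le2/R_n$. In Steps 1–4 we fix $B\in U$ and omit it from the notation.

### Step 1. The truncated mean locates $u_n$

*If $|\ell_n|\le\epsilon$, then $\mu\{|u_n|>4\epsilon\}\le\iota(n)$.*

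Indeed, (7) gives $|\ell_n-\chi(z_n)|\le\epsilon+2\iota(n)\le2\epsilon$. Thus $|\chi(z_n)|\le3\epsilon<1$, and so $|z_n|\le3\epsilon$. Now use (7) again.

### Step 2. Doubling the scale

Call $n$ *good* if $|\ell_n|\le\epsilon$ and $|\ell_{2n}|\le\epsilon$. For good $n$, consider
$$g_1=B^{(n)}(T^nx),\quad g_2=B^{(n)}(x),\quad g_3=B^{(n)}(T^{-n}x),\quad g_4=B^{(n)}(T^{-2n}x).$$
Apply Step 1 to these four blocks and to the three products $g_ig_{i+1}$. Apply (7) to the four matrices $\wedge^2g_i$. It follows that the hypotheses of Lemma 2 hold with $R=R_n$ outside a set $Z_n$ with $\mu(Z_n)\le11\,\iota(n)$. By (6),
$$\|Q_{2n}-Q_n\|\le1/R_n\quad\text{outside }Z_n.\tag{10}$$

Dividing (5) by $2n$, we also get, for $x\notin Z_n$,
$$\Big|2u_{4n}(T^{-2n}x)+\tfrac12u_n(x)+\tfrac12u_n(T^{-n}x)-\sum_{j=0}^2u_{2n}(T^{-jn}x)\Big|\le1/R_n.$$
By Step 1 and (4), every value of $u$ here lies in $[-9\epsilon,9\epsilon]\subset[-1,1]$. So we may replace each $u$ by $\chi(u)$. The resulting expression is bounded by $6$ on all of $X$, and its integral is $2\ell_{4n}+\ell_n-3\ell_{2n}=D_{2n}-D_n$. Therefore
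$$|D_{2n}-D_n|\le1/R_n+66\,\iota(n).\tag{11}$$

### Step 3. Every scale is good

By (9), $n_0$ is good and $|D_{n_0}|\le\epsilon/2$. Suppose $n_0,2n_0,\dots,n$ are good. Summing (11) gives $|D_{2n}|\le\epsilon/2+\rho(n_0)\le\epsilon$. Hence
$$|\ell_{4n}|=\tfrac12|\ell_{2n}+D_{2n}|\le\epsilon,$$
so $2n$ is good. This completes the induction.

Letting $n\to\infty$ gives $|L_1(B)|\le\epsilon$ and $D_n\to L_1(B)$. By (7), $L_1(B)+L_2(B)\le-480\epsilon$. So $B$ has a gap at $1$.

Since $\sum_n\mu(Z_n)<\infty$, estimate (10) and the Borel–Cantelli lemma show that $Q_n$ converges a.e. to some $Q_\infty$ of trace one. Put $Y_n=\bigcup_{j\ge0}Z_{2^jn}$, so that $\mu(Y_n)\le11\,\Sigma(n)$. Summing (10) and (11) gives
$$\|Q_\infty-Q_n\|\le2/R_n\ \text{ outside }Y_n,\qquad|L_1(B)-D_n|\le\rho(n).\tag{12}$$

### Step 4. The limit is the Oseledets projection

Call a measurable field $P$ of rank-one projections *dominant* if, for some real $\lambda<L_1(B)$ and a.e. $x$,
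$$B(x)P(x)=P(Tx)B(x),\qquad\limsup_{n\to\infty}\tfrac1n\log\|B^{(n)}(x)(I-P(x))\|\le\lambda.\tag{13}$$
By Oseledets' theorem, $P_1(B)$ is dominant. We show that every dominant $P$ equals $Q_\infty$ a.e.

Write $P'=I-P$, $a=B^{(n)}(x)$ and $b=B^{(n)}(T^{-n}x)$. When $ab\neq0$, the definition of $Q$ gives
$$\|Q_nP'\|\le\frac{\|b\|^2\,\|a\|\,\|aP'(x)\|}{\|ab\|^2},\qquad\|P'Q_n\|\le\frac{\|P'(x)b\|\,\|b\|\,\|a\|^2}{\|ab\|^2}.$$
Let $L=L_1(B)$ and $\zeta=(L-\lambda)/9$. Since $P'(x)b=bP'(T^{-n}x)$ and $T$ preserves $\mu$, the inequalities
$$\|a\|,\|b\|\le e^{n(L+\zeta)},\qquad\|ab\|\ge e^{2n(L-\zeta)},\qquad\|aP'(x)\|,\|P'(x)b\|\le e^{n(\lambda+\zeta)}$$
hold on sets whose measure tends to $1$. On these sets both quotients are at most $e^{-n\zeta}$.

Thus $Q_nP'$ and $P'Q_n$ tend to zero in measure, so $Q_\infty=PQ_\infty P$ a.e. As $P$ has rank one, $Q_\infty$ is a scalar multiple of $P$. Both have trace one, so $Q_\infty=P$.

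### Step 5. Comparing two cocycles

Put $K=100\epsilon+2\log(eM)$ and $h_0=e^{-Kn_0}$. Given $B_1,B_2,h$ as in the Theorem, let $n$ be the largest power of two with $n\le\frac1K\log\frac1h$. Then $n\ge n_0$ and $(eM)^{2n}h\le R_n^{-25}$.

Outside $Y_n(B_1)\cup Y_n(B_2)$, the pairs defining $Q_n(B_1)$ and $Q_n(B_2)$ lie in $\mathcal G(R_n^2)$. There, Lemma 1 and (8) give
$$\|Q_n(B_1)-Q_n(B_2)\|\le R_n^{24}\,nM^nh\le1/R_n.$$
By (8) we also have $|D_n(B_1)-D_n(B_2)|\le3(eM)^{2n}h\le1/R_n$. With (12) and Step 4, we obtain
$$\mu\{\|P_1(B_1)-P_1(B_2)\|>5/R_n\}\le22\,\Sigma(n),\qquad|L_1(B_1)-L_1(B_2)|\le5/R_n+132\,\Sigma(n).$$
Since $n>\frac1{2K}\log\frac1h$, this proves (1) and (2) for $k=1$, with $c=1/(2K)$ and $\alpha=2\epsilon/K$. ∎

## 5. Proof of the Theorem for general $k$

**Lemma 4.** *Any two projections $P,\tilde P$ of rank $k$, orthogonal or not, satisfy*
$$\|P-\tilde P\|\le2^{k+1}\|{\wedge^kP}-\wedge^k\tilde P\|.$$

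*Proof.* Let $v,w$ be unit vectors. The map $P(I+vw^*)P$ vanishes on $\ker P$. On the $k$-dimensional space $\operatorname{ran}P$ it acts by $y\mapsto y+\langle y,w\rangle Pv$, with determinant $1+\langle Pv,w\rangle$. This determinant is therefore the trace of $\wedge^k(P(I+vw^*)P)$. Since $\wedge^kP$ is idempotent,
$$1+\langle Pv,w\rangle=\operatorname{tr}\big({\wedge^kP}\cdot\wedge^k(I+vw^*)\big).\tag{14}$$
Subtract the same identity for $\tilde P$. The matrix $\wedge^kP-\wedge^k\tilde P$ has rank at most two, and $\|{\wedge^k(I+vw^*)}\|\le2^k$. The lemma follows from $|\operatorname{tr}H|\le\operatorname{rank}(H)\,\|H\|$. ∎

The singular values of $\wedge^kg$ are the products of $k$ singular values of $g$ with distinct indices. Hence
$$L_1(\wedge^kB)=\sum_{i\le k}L_i(B),\qquad L_2(\wedge^kB)=\sum_{i<k}L_i(B)+L_{k+1}(B).$$
So $B$ has a gap at $k$ exactly when $\wedge^kB$ has a gap at $1$. Apply Section 4 to $\wedge^kA$. By continuity of $\wedge^k$, its conclusions hold for $\wedge^kB$ whenever $B$ is in a small ball $U$ about $A$. In particular, the gap at $k$ persists in $U$.

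For $B\in U$, the rank-one projection $\wedge^kP_k(B)$ is dominant for $\wedge^kB$. The first condition in (13) is inherited from $P_k(B)$. For the second, take a basis $e_1,\dots,e_m$ of Oseledets vectors at $x$, where $e_i$ has exponent $L_i(B)$. The kernel of $\wedge^kP_k(B)(x)$ is spanned by the $e_{i_1}\wedge\dots\wedge e_{i_k}$ with $\{i_1,\dots,i_k\}\ne\{1,\dots,k\}$. Each of these grows at exponential rate at most
$$L_{i_1}(B)+\dots+L_{i_k}(B)\le L_2(\wedge^kB)<L_1(\wedge^kB).$$
Step 4 now gives $P_1(\wedge^kB)=\wedge^kP_k(B)$.

Finally, if $B_1,B_2\in U$ and $\|B_1-B_2\|_\infty\le h$, then $\|{\wedge^kB_1}-\wedge^kB_2\|_\infty\le Ch\le h^{1/2}$ for small $h$. The case $k=1$, applied with $h^{1/2}$ in place of $h$, and Lemma 4 give (1) and (2). ∎

## 6. Proof of the Corollary

If $P,\tilde P$ are projections of equal rank and $v\in\operatorname{ran}P$ is a unit vector, then
$$\|v-\tilde Pv\|=\|(P-\tilde P)v\|\le\|P-\tilde P\|.$$
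So $d(\operatorname{ran}P,\operatorname{ran}\tilde P)\le C\|P-\tilde P\|$. Every operator in (3) is a projection. Apply the Theorem at each $\tau_j$, add the rates, and take the smallest $c$, $\alpha$ and $h_0$. For small $h$ we get
$$\mu\{d(V(B_1),V(B_2))>Ch^\alpha\}\le C\,\Sigma_\iota\big(c\log\tfrac1h\big).$$
Since $d$ is bounded, we also get
$$\int d(V(B_1),V(B_2))\,d\mu\le Ch^\alpha+C\,\Sigma_\iota\big(c\log\tfrac1h\big).$$

Decreasing $c$ preserves both bounds, so we may assume $cc_0\le\alpha$. Then $\omega(h)\ge h^{\alpha\sigma}$ for small $h$, and thus $h^\alpha=o(\omega(h))$. Moreover,
$$\Sigma_\iota(t)\le\iota(t)^\sigma\sum_{j\ge0}(2^jt)^{-c_1(1-\sigma)}=o\big(\iota(t)^\sigma\big)\qquad(t\to\infty).$$
Replacing $\alpha$ by $\alpha/2$ and shrinking $U$ absorbs all the constants and gives the two stated estimates.

For the last assertion, let $A$ be arbitrary and let $\tau$ list all its gaps. In the topologies of [DK1, §3.3], continuity at $A$ means that nearby $B$ have these gaps, and that $\int d(V(B),V(A))\,d\mu\to0$ as $B\to A$ for $V=F^\tau$ and $V=E^\tau$. We have just proved this. If $A$ has no gap, the condition is trivial. ∎
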